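\documentclass[nofootinbib,pra,aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Thermodynamics of spin-orbit coupled bosons in two dimensions\\ from world lines and a convergent virial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results on the equation of state of bosons with spin-orbit coupling and contact repulsion on the square lattice.
First, we prove that the spin-orbit coupling never raises the pressure, at any temperature, chemical potential, and intra- and inter-species couplings, even though the interaction is not gauge invariant.
The pressure is enclosed between those of two models without a sign problem.
Second, we prove that the virial expansion converges, and that no pseudo-condensate survives at large volume, for chemical potentials below the bottom of the spin-orbit coupled band by a margin that vanishes with the temperature.
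The estimates are uniform in the couplings and the volume.
For isotropic spin-orbit coupling the margin is proportional to the temperature, and the proven radius of convergence is optimal up to a temperature-independent factor.
\end{abstract}
\maketitle

\section{Introduction}

Laser dressing makes it possible to tie the pseudo-spin of ultracold bosons to their momentum, along one direction~\cite{Lin} or two~\cite{Wu}.
This spin-orbit coupling (SOC) acts as a constant non-abelian gauge field.
It moves the minimum of the dispersion to nonzero momenta and, in mean-field theory, leads to plane-wave and stripe condensates~\cite{Wang}.
It also gives the world lines of the bosons weights of both signs.

Beyond mean field, the two-dimensional gas has been studied with classical-field Monte Carlo~\cite{KH} and with the complex Langevin method~\cite{AD,MDBF}.
Symmetry conditions for positive auxiliary-field weights were found recently~\cite{YWL}.
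Attanasio and Drut~\cite{AD} computed the equation of state on a $20^2$ lattice at one temperature, without inter-species coupling.
They observed that SOC lowers the density and the pressure, that it destroys the finite-volume pseudo-condensate, and that mean-field theory underestimates the density.
Their algorithm has no a priori guarantee of correctness, and the data do not say which of these trends are general.

Two kinds of rigorous results come close.
The diamagnetic inequality states that a gauge field lowers the partition function of bosons~\cite{Simon,HSU,BFS,CC}.
It applies to gauge-invariant interactions, which here means equal intra- and inter-species couplings, and so it excludes the case simulated in Ref.~\cite{AD}.
Cluster expansions converge at high temperature~\cite{Ueltschi,TKG} or at low fugacity~\cite{Ginibre,PU}.
The closest result is that of Fern\'andez, Fr\"ohlich and Ueltschi~\cite{FFU}, who proved analyticity at low temperature for all chemical potentials below the band, uniformly in the repulsion, for unfrustrated hopping.
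Such expansions bound the world lines in absolute value.
With SOC they therefore reach at best the band bottom $\mu=0$ of the gas \emph{without} SOC, and miss the cancellations that raise it to $E_0>0$.

In this work we remove both restrictions.
Theorem~\ref{th:dia} is a diamagnetic inequality for all values of the two couplings.
Theorem~\ref{th:vir} gives a convergent series for the equation of state, and exponential decay of correlations, up to $\mu=E_0-O(T)$ for isotropic SOC and $\mu=E_0-O(T\ln(1/T))$ in general.
We also show that the decrease of the density with SOC is not a general law, and we give a sufficient condition for mean-field theory to underestimate the density.
All results are analytic.

\section{Model and lattice formulation}

We take a periodic $L\times L$ lattice of unit spacing, with boson operators $\Phi_x=(a_{x\uparrow},a_{x\downarrow})^T$ and occupations $n_{xs}=a^\dagger_{xs}a_{xs}$.
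The Hamiltonian is $H=\sum_x\Phi_x^\dagger(h\Phi)_x+V$, where
\begin{align}
(h\Phi)_x&=\frac1{2m}\sum_{j}\big(2\Phi_x-v_j\Phi_{x+\hat\jmath}-v_j^\dagger\Phi_{x-\hat\jmath}\big),\\
V&=\sum_x\Big[\frac\lambda4\sum_s n_{xs}(n_{xs}-1)+\frac g2\,n_{x\uparrow}n_{x\downarrow}\Big].
\end{align}
Here $j$ runs over the two directions, $v_j=e^{-i\kappa_j\sigma_j}$, $0\le\kappa_j\le\pi/2$, and $\lambda,g\ge0$.
This is the model of Ref.~\cite{AD} with imaginary time kept continuous.

With $\beta=1/T$ and $\mathcal Z=\Tr e^{-\beta(H-\mu N)}$, the pressure is $P=TL^{-2}\ln\mathcal Z$ and the density is $n=\partial_\mu P$.
For $\lambda>0$ they are finite at every $\mu$.
The one-body correlation function is
\begin{equation}
G_{ss'}(r)=\langle a^\dagger_{x,s}\,a_{x+r,s'}\rangle ,
\end{equation}
and the pseudo-condensate fraction of Ref.~\cite{AD} is $R=G_{\uparrow\uparrow}(r)/G_{\uparrow\uparrow}(0)$ at distance $L/2$.

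\subsection{The noninteracting case}

The operator $h$ satisfies $0\le h\le4/m$, and its bands are
\begin{align}
m\,\epsilon_\pm(p)={}&2-\sum_j\cos\kappa_j\cos p_j\nonumber\\
&\pm\Big(\sum_j\sin^2\kappa_j\sin^2p_j\Big)^{1/2}.
\end{align}
Let $E_0$ be the minimum of $\epsilon_-$ over the Brillouin zone.
We measure the fugacity from this point, $z=e^{\beta(\mu-E_0)}$, and define
\begin{align}
\zeta(\tau)&=\sum_\pm\int\frac{d^2p}{(2\pi)^2}\,e^{-\tau[\epsilon_\pm(p)-E_0]},\\
\Gamma&=\max_{0\le\tau\le2\beta}(1+\tau/m)\,\zeta(\tau).
\end{align}
The ideal gas has $\beta P=\sum_{N\ge1}\zeta(N\beta)z^N/N$, with radius of convergence one.
The number $\Gamma$ counts the thermally accessible states per thermal area, and always $2\le\Gamma\le2+4\beta/m$.

For isotropic SOC, $\kappa_x=\kappa_y=\kappa>0$, put $\alpha_j=\cos p_j$.
Then
\[
m\epsilon_-=2-(\alpha_x+\alpha_y)\cos\kappa-(2-\alpha_x^2-\alpha_y^2)^{1/2}\sin\kappa .
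\]
This function of $\alpha$ has a positive definite Hessian, and its minimum is at $\alpha_j=\sqrt2\cos\kappa/\sqrt{1+\cos^2\kappa}<1$.
Hence
\begin{equation}
E_0=\big(2-\sqrt{2+2\cos^2\kappa}\,\big)/m
\end{equation}
is attained at four nondegenerate minima.
It follows that $\zeta(\tau)\le C_\kappa/(1+\tau/m)$, so that $\Gamma\le C_\kappa$ at all temperatures.

\section{Many-body method}

\subsection{World lines and spin networks}

In this subsection each bond may carry its own matrix $U\in\mathrm U(2)$ in place of $v_j$.
Let $Q_N[U]$ be the $N$-particle partition function.

\begin{lemma}\label{lem:dia}
For all $N$, $\beta$ and $\lambda,g\ge0$, one has $Q_N[U]\le Q_N[1]$.
\end{lemma}

The idea is to write $V$ as a spin-independent repulsion minus an attraction whose vertices can be bounded together with the link matrices.
For $g\le\lambda$ the vertex is that of the Aizenman--Nachtergaele loop representation~\cite{AN}.
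For $g\ge\lambda$ the bound we need is a special case of one of Mingo and Speicher~\cite{MS}; we include a direct proof.

\begin{proof}
On symmetric wave functions,
\begin{equation}\label{eq:split}
V=\sum_{i<k}\delta_{x_i,x_k}\,(u_0-\gamma\,\Pi_{ik}),\qquad\gamma\ge0 .
\end{equation}
For $g\le\lambda$ we take $u_0=\lambda/2$, $\gamma=(\lambda-g)/4$ and $\Pi=|\Omega\rangle\langle\Omega|$, where
\[
|\Omega\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle=\sum_{s,s'}(\sigma_x)_{ss'}|ss'\rangle .
\]
For $g>\lambda$ we take $u_0=g/2$, $\gamma=(g-\lambda)/2$ and $\Pi=\sum_s|ss\rangle\langle ss|$.
Indeed, two bosons on one site form a spin triplet, and both choices assign the energy $\lambda/2$ to $|ss\rangle$ and $g/2$ to $|\Omega\rangle$.

Use Eq.~\eqref{eq:split} to define $H_N$ on unsymmetrized wave functions.
Then $Q_N=(N!)^{-1}\sum_\pi\Tr(\pi\,e^{-\beta H_N})$, where $\pi$ permutes the particles.
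Expand in the hopping terms and in $\gamma$.
The Dyson series converges absolutely, since the space is finite dimensional.
Both perturbations enter $H_N$ with a minus sign, and the rest of $H_N$ is diagonal in position and independent of spin.
Therefore
\begin{equation}
Q_N[U]=\int d\mathcal W\;S[U],
\end{equation}
where $d\mathcal W$ is a positive, $U$-independent measure on spatial world lines with marked pair vertices.
The factor $S$ is the spin trace along these world lines, with a link matrix at each hop and $\Pi$ at each vertex.
It suffices to show $|S[U]|\le S[1]$.

\emph{Case $g\le\lambda$.}
A vertex joins its two incoming lines through $\sigma_x$, and likewise its two outgoing lines.
The network thus splits into closed loops.
Each loop gives the trace of a product of link matrices, their transposes, and factors $\sigma_x$.
This product is unitary, so its trace has modulus at most $2$.
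A loop reverses its direction in time at each $\sigma_x$, so it contains an even number of them.
For $U=1$ its trace is therefore exactly $2$.

\emph{Case $g>\lambda$.}
A vertex forces its four lines to have the same spin, so each connected component of the network contributes $2$ when $U=1$.
For general $U$, a component is a graph with vertices of degree four and a unitary matrix on each edge, or a single loop.
Traverse it along an Euler circuit, which passes each vertex twice.
An edge traversed backward in time carries the transposed matrix, which is again unitary.
At the first passage through a vertex apply the isometry $|s\rangle\mapsto|s\rangle\otimes|s\rangle$, which copies the spin into an auxiliary register.
At the second passage apply its adjoint, which imposes equality of the two spins and removes the register.
The component is then the trace of a product of contractions that maps $\mathbb C^2$ to itself.
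Its modulus is at most $2$.
\end{proof}

\subsection{Polymer representation}

To reach $\mu>0$ at low temperature we must keep the cancellations between world lines.
We use the world lines only to show that certain Taylor coefficients vanish, and estimate everything else spectrally.
Set
\begin{equation}\label{eq:const}
\ell=\big\lceil A\sqrt{1+\beta/m}\,\big\rceil,\qquad z_*=c/\Gamma ,
\end{equation}
with $A=6000$ and $c=e^{-93}$.
We have not tried to optimize these numbers.
Call $L$ \emph{admissible} if it is a multiple of $\ell$, $L\ge3\ell$, and the finite-volume Riemann sum for $\zeta(\tau)$ is at most $2\zeta(\tau)$ for $0\le\tau\le2\beta$.
All large multiples of $\ell$ are admissible.

Divide the lattice into $\ell\times\ell$ cells, and call two cells adjacent if a bond joins them.
For a set $Y$ of cells, let $h_Y\ge E_0$ be the compression of $h$ to the sites of $Y$.
Let $K_Y$ be the second quantization of $h_Y-E_0$, so that $0\le K_Y\le4N/m$ for $N$ particles.

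Let $O$ be either the identity or a \emph{cell observable}.
By the latter we mean the second quantization of a one-body operator of norm at most one that maps a cell $B'$ into a cell $B$ and vanishes elsewhere.
In both cases $\|O\|\le N$ on the sector with $N\ge1$ particles.
For complex $t$ define
\begin{align}
q_N(Y;t)&=\Tr_N\big[O\,e^{-\beta(tK_Y+V)}\big],\\
w_N(X;t)&=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\,q_N(Y;t),\label{eq:moeb}\\
w^O(X)&=\sum_{N\ge0}z^N\,w_N(X;1).
\end{align}
The trace is over $N$-particle states supported in $Y$, and $|X|$ is the number of cells in $X$.
We write $w(X)$ when $O$ is the identity.

The sum $\sum_Nz^Nq_N(Y;1)$ factorizes over mutually non-adjacent parts of $Y$.
By Eq.~\eqref{eq:moeb}, $w(X)$ then factorizes over the connected components of $X$.
Inverting Eq.~\eqref{eq:moeb} gives
\begin{equation}\label{eq:poly}
\mathcal Z=\sum_{\{X_i\}}\prod_iw(X_i).
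\end{equation}
The sum is over families of \emph{polymers}, that is, nonempty connected sets of cells, which neither overlap nor are adjacent.
This inclusion--exclusion step is standard~\cite{Park}.
The new ingredient is the following estimate.

\begin{lemma}\label{lem:w}
For admissible $L$, complex $|z|\le z_*$ and every polymer $X$,
\begin{equation}
|w^O(X)|\le\frac{|z|}{z_*}\,e^{-7|X|}.
\end{equation}
\end{lemma}

The function $w_N(X;t)$ is entire in $t$.
We bound it in the right half-plane, show that it has a zero of high order at $t=0$, and carry this information to $t=1$ by Jensen's inequality.
The last step resembles the Phragm\'en--Lindel\"of derivation of Gaussian heat kernel bounds by Coulhon and Sikora~\cite{CS}.

\begin{proof}
Put $M=|X|$ and $\Theta=16A^2\Gamma$.
Since $w_0=0$, we take $N\ge1$.

\emph{Step 1: a spectral bound.}
For Hermitian matrices $F$ and $F'$, the Trotter formula and H\"older's inequality give $\|e^{-F-iF'}\|_1\le\Tr e^{-F}$, where $\|\cdot\|_1$ is the trace norm.
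Together with $V\ge0$, this yields
\begin{equation}\label{eq:holder}
|q_N(Y;t)|\le N\Tr_Ne^{-\beta uK_Y},\qquad u=\operatorname{Re}t .
\end{equation}
Let $0<u\le2$ and $Y\subset X$.
By convexity of the exponential, the trace of $e^{-\tau h_Y}$ is at most the trace of $e^{-\tau h}$ over the states in $Y$.
Thus
\[
\Tr e^{-\beta u(h_Y-E_0)}\le2M\ell^2\zeta(\beta u)\le\Theta M/u .
\]
Here we used $\ell^2\le4A^2(1+\beta/m)$ and $1+\beta u/m\ge(u/2)(1+\beta/m)$.
For $y=u/(2\Theta)\le1/2$, the grand partition function of the ideal gas gives
\[
y^N\Tr_Ne^{-\beta uK_Y}\le\det\big[1-y\,e^{-\beta u(h_Y-E_0)}\big]^{-1}\le e^M,
\]
because $-\ln(1-\xi)\le2\xi$ for $0\le\xi\le1/2$.
Equation~\eqref{eq:moeb} has $2^M$ terms, so
\begin{equation}\label{eq:I}
|w_N(X;t)|\le N(2e)^M(2\Theta/u)^N,\qquad0<u\le2 .
\end{equation}

\emph{Step 2: many particles.}
If $N>M/8$, then $(2e^8)^M\le e^{70N}$.
Equation~\eqref{eq:I} at $t=1$ becomes
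\begin{equation}\label{eq:goal}
|w_N(X;1)|\le N\,e^{-7M}\,(2e^{70}\Theta)^N .
\end{equation}
It remains to prove the same bound for $N\le M/8$, which we now assume.

\emph{Step 3: the zero at $t=0$.}
Expand $q_N(Y;t)$ in powers of $t$ in the occupation number basis, where $V$ is diagonal.
A term of order $k$ is a history of $N$ particles with at most $k$ nearest-neighbor hops, closed by a matrix element of $O$.
It contributes, with a value independent of $Y$, exactly when it stays in $Y$.
The alternating sum in Eq.~\eqref{eq:moeb} therefore keeps only the histories that visit every cell of $X$.

Follow the $N$ particles, resolving identical particles in any way.
The positions of a path with $k_i$ hops can be grouped into at most $1+k_i/\ell$ runs of at most $\ell$ consecutive positions.
Each run meets at most four cells, so $M\le4(N+k/\ell)$.
Hence $w_N(X;t)$ vanishes at $t=0$ to order at least
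\begin{equation}
\nu=\ell M/8\ge\ell N .
\end{equation}

Let $D_N$ be the number of $N$-boson states in $X$.
From $\sum_Ny^ND_N=(1-y)^{-2\ell^2M}$ at $y=\ell^{-2}$ we get
\[
D_N\le e^{4M}\ell^{2N}\le e^{4M+\nu}.
\]
Put $\rho=\min\{1,m\ell/(4\beta)\}$.
On the circle $|t|=\rho$, the trace in Eq.~\eqref{eq:holder} is at most $D_Ne^{4\beta\rho N/m}\le e^{4M+2\nu}$.
The Schwarz lemma supplies a factor $(|t|/\rho)^\nu$ inside this circle, so
\begin{equation}\label{eq:II}
|w_N(X;t)|\le N(2e^4)^Me^{-\nu},\qquad|t|\le\rho\,e^{-3}.
\end{equation}

\emph{Step 4: continuation to $t=1$.}
Since $\ln|w_N|$ is subharmonic,
\begin{equation}\label{eq:jensen}
\ln|w_N(X;1)|\le\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,\ln|w_N(X;1-e^{i\varphi})| .
\end{equation}
On this circle $u=1-\cos\varphi$, $|t|\le|\varphi|$ and $2\Theta/u\ge1$.
By Eqs.~\eqref{eq:I} and~\eqref{eq:II}, $|w_N|$ is at most $N(2e^4)^M(2\Theta/u)^N$ there, with an extra factor $e^{-\nu}$ on the arc $|\varphi|\le\rho e^{-3}$.
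The average of $\ln u$ over the circle is $-\ln2$.
Therefore
\[
|w_N(X;1)|\le N(2e^4)^M(4\Theta)^N\exp\Big(-\frac{\nu\rho}{\pi e^3}\Big).
\]
Now $\ell\rho\ge\min\{A,A^2/4\}=A$, so
\[
\frac{\nu\rho}{\pi e^3}\ge\frac{AM}{8\pi e^3}>11.8\,M .
\]
As $\ln(2e^4)<4.7$, Eq.~\eqref{eq:goal} holds for $N\le M/8$ as well.

Finally, $2e^{70}\Theta z_*=32A^2e^{-23}<1/4$ and $\sum_NN4^{-N}<1$.
Summing Eq.~\eqref{eq:goal} over $N$ proves the lemma.
\end{proof}

\section{Results}

\subsection{Pressure at arbitrary density}

Let $P_0(\mu,m)$ be the pressure at $\kappa_x=\kappa_y=0$.
Let $P_{\cos}(\mu,m)$ be the pressure of the model in which each $v_j$ is replaced by the number $\cos\kappa_j$.
Both models have the same $L$, $T$, $\lambda$ and $g$ as ours, and both have positive world-line weights.

\begin{theorem}\label{th:dia}
For every $L$, $T>0$, $\mu$, $\lambda>0$, $g\ge0$ and $0\le\theta<1$,
\begin{equation}\label{eq:bracket}
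P_{\cos}(\mu,m)\le P(\mu,m)\le P_0\Big(\mu-\theta E_0,\frac m{1-\theta}\Big).
\end{equation}
In particular, $P(\mu,m)\le P_0(\mu,m)$.
\end{theorem}

\begin{proof}
For $\theta=0$ the upper bound is Lemma~\ref{lem:dia}, summed over $N$ with weights $e^{\beta\mu N}$.
For $\theta>0$, use $h\ge(1-\theta)h+\theta E_0$ and the monotonicity of the trace of the exponential.
Then apply the case $\theta=0$ with mass $m/(1-\theta)$.

For the lower bound write $H=H_{\cos}+J$, where $J$ contains the terms proportional to $\sin\kappa_j$.
The operator $H_{\cos}$ conserves $N_\uparrow$, while $J$ changes it by one.
Thus $\langle J\rangle_{\cos}=0$ in each $N$-particle sector.
The Peierls--Bogoliubov inequality $\Tr e^{-\beta H}\ge e^{-\beta\langle J\rangle_{\cos}}\Tr e^{-\beta H_{\cos}}$ completes the proof.
\end{proof}

The theorem passes to the thermodynamic and hard-core limits.
It covers the parameters of Ref.~\cite{AD} and extends to all $g$.
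Since the outer members of Eq.~\eqref{eq:bracket} are accessible to ordinary Monte Carlo, it also provides a test of complex Langevin data extrapolated to continuous time.

Lemma~\ref{lem:dia} is not true for every contact repulsion.
Consider unequal intra-species couplings, with on-site energy $\frac32n_\uparrow(n_\uparrow-1)+n_\downarrow(n_\downarrow-1)$, at three particles per site.
Without hopping the unique ground state has $(n_\uparrow,n_\downarrow)=(1,2)$ on each site.
The second-order energy per directed bond, in units of $(2m)^{-2}$, is
\begin{align*}
-\big(\tfrac23+3\big)&=-\tfrac{11}3&&\text{for }\kappa_x=\kappa_y=0,\\
-\big(4+\tfrac34\big)&=-\tfrac{19}4&&\text{for }\kappa_x=\kappa_y=\pi/2,
\end{align*}
where in the second line every hop flips the spin.
At fixed $L$, large $m$ and low $T$, the SOC therefore \emph{increases} $Q_N$ in this model.

\subsection{Equation of state and pseudo-condensate below the band}

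\begin{theorem}\label{th:vir}
Let $m,\beta>0$ and $\lambda,g\in[0,\infty]$, let $\kappa_x,\kappa_y$ be arbitrary, and define $\ell$ and $z_*$ by Eq.~\eqref{eq:const}.
For complex $|z|\le z_*$ and admissible $L$, the following hold.

(a) The partition function does not vanish.
As $L\to\infty$ the pressure converges uniformly, and for $|z|<z_*$ its limit is
\begin{equation}\label{eq:vir}
\beta P=\sum_{N\ge1}b_Nz^N,\quad b_1=\zeta(\beta),\quad|b_N|\le\frac1{\ell^2z_*^N}.
\end{equation}

(b) With $|r|$ the maximum-norm distance on the torus,
\begin{equation}\label{eq:decay}
|G_{ss'}(r)|\le\frac4{\ell^2}\,\frac{|z|}{z_*}\,e^{-|r|/\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:w} is uniform in $\lambda$ and $g$, so it also holds for infinite couplings.
Call two polymers incompatible if they overlap or are adjacent.
We use the theorem of Koteck\'y and Preiss~\cite{KP} in the following form.
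Suppose that for every polymer $X$,
\begin{equation}\label{eq:KP}
\sum_{X'\text{ incompatible with }X}|w(X')|\,e^{2|X'|}\le|X| .
\end{equation}
Then the sum in Eq.~\eqref{eq:poly}, restricted to any collection of polymers, is nonzero.
Its logarithm is $\sum_{\mathcal C}\phi(\mathcal C)$, summed over the clusters in that collection.
A cluster is a set of polymers connected by incompatibility, and $\phi(\mathcal C)$ depends only on their weights.
Moreover, with $\|\mathcal C\|=\sum_{X'\in\mathcal C}|X'|$,
\begin{equation}\label{eq:KP2}
\sum_{\mathcal C\text{ incompatible with }X}|\phi(\mathcal C)|\,e^{\|\mathcal C\|}\le|X| .
\end{equation}

At most $(4e)^M$ polymers of size $M$ contain a given cell.
A polymer incompatible with $X$ contains one of at most $5|X|$ cells.
By Lemma~\ref{lem:w}, the left side of Eq.~\eqref{eq:KP} is at most $5|X|\sum_{M\ge1}(4e^{-4})^M<|X|$.

(a) Share each $\phi(\mathcal C)$ equally among the cells that $\mathcal C$ covers, and apply Eq.~\eqref{eq:KP2} to a single cell.
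This gives $|L^{-2}\ln\mathcal Z|\le\ell^{-2}$.
The clusters through a given cell with $\|\mathcal C\|<L/\ell-1$ are those of the infinite lattice, with the same weights.
The others contribute at most $e^{1-L/\ell}$ per cell.
Hence $\beta P$ converges uniformly to an analytic function bounded by $\ell^{-2}$, and Cauchy's estimate bounds $b_N$.
The coefficient $b_1$ is the one-particle trace per site.

(b) Let $O$ be a cell observable for the cells $B,B'$.
The particle number in each component of a set $Y$ is conserved, so $q_N(Y;1)$ vanishes unless $B$ and $B'$ lie in one component.
The factorization that led to Eq.~\eqref{eq:poly} now gives
\[
\langle O\rangle=\sum_{X\ni B,B'}w^O(X)\,\frac{\mathcal Z_X}{\mathcal Z},
\]
where $X$ is a polymer and $\mathcal Z_X$ is Eq.~\eqref{eq:poly} restricted to polymers compatible with $X$.
By Eq.~\eqref{eq:KP2}, $|\mathcal Z_X/\mathcal Z|\le e^{|X|}$.
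If $d$ is the smallest size of a polymer containing $B$ and $B'$, then
\[
|\langle O\rangle|\le\frac{|z|}{z_*}\sum_{M\ge d}(4e^{-5})^M\le\frac{|z|}{z_*}\,e^{-d}.
\]
By translation invariance, $\ell^2G_{ss'}(r)=\sum_{x\in B}\langle a^\dagger_{x,s}a_{x+r,s'}\rangle$.
The shifted cell $B+r$ meets at most four cells.
The right side is thus a sum of at most four cell observables, each with $d\ge|r|/\ell$.
\end{proof}

In terms of the chemical potential, the theorem applies when
\begin{equation}\label{eq:region}
\mu\le E_0-T\ln(\Gamma/c).
\end{equation}
Since $\Gamma\le2+4\beta/m$, every $\mu<E_0$ is covered at low enough temperature.
For isotropic SOC, $\Gamma\le C_\kappa$, so the radius of convergence in $z$ stays bounded below as $T\to0$.
A radius valid for all couplings cannot exceed the ideal-gas value one, so ours is optimal up to a factor that depends only on $\kappa$.
Measured in the same variable, expansions that take absolute values are limited to $|z|\lesssim e^{-\beta E_0}$.

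The coefficient $b_N$ is determined by the problems with at most $N$ particles.
Truncating Eq.~\eqref{eq:vir} after order $k$ leaves an error of at most
\begin{equation}
\frac1{\ell^2}\,\frac{(|z|/z_*)^{k+1}}{1-|z|/z_*},
\end{equation}
for any coupling strength.
The density follows from $n=z\,\partial_z(\beta P)$.
For real $z$, Eq.~\eqref{eq:decay} gives $R=O(e^{-L/2\ell})$.
Thus, at fixed $\mu\ge0$ and low temperature, SOC strong enough that $E_0>\mu$ destroys the pseudo-condensate, with a correlation length of at most a constant times the thermal wavelength.

The radius also survives the continuum limit.
Restoring the spacing $a$ replaces $m$ by $ma^2$ and $\kappa_j$ by $a\kappa_j$.
Lemma~\ref{lem:dia} with $N=1$ gives $\zeta(\tau)\le e^{\tau E_0}\zeta(\tau)|_{\kappa=0}$.
Since $E_0\le(\kappa_x^2+\kappa_y^2)/2m$, the number $\Gamma$ stays bounded as $a\to0$.

\subsection{Density and comparison with mean field}

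The ordering of the pressures does not extend to the densities.
Take $\lambda=\infty$, $g=0$ and $\sin\kappa_x\sin\kappa_y\ne0$, and consider $P_0-P\ge0$ as a function of $\mu$.
It tends to zero as $\mu\to\pm\infty$, where the lattice is full or empty.
It is strictly positive at very negative $\mu$.
To see this, use Theorem~\ref{th:vir} and note that a plaquette loop in the expansion of $\Tr e^{-\beta h}$ has spin trace $2-4\sin^2\kappa_x\sin^2\kappa_y<2$.
The derivative of $P_0-P$ therefore takes both signs.
At some chemical potentials, SOC \emph{raises} the density.

A lower bound on the density does hold everywhere.
It is an application of a known inequality, of the type used by Roepstorff~\cite{Roepstorff}.
Let $n_{\rm id}(\mu)$ be the density of the ideal gas with the same SOC.

\begin{proposition}\label{prop:HF}
Let $\lambda>0$, $g\ge0$ and $\Sigma=(2\lambda+g)n/4$.
For all $L$, $T$ and $\mu$, the number $\mu-\Sigma$ lies below the spectrum of $h$, and $n\ge n_{\rm id}(\mu-\Sigma)$.
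\end{proposition}

\begin{proof}
Let $b$ annihilate a plane-wave eigenstate of $h$ with energy $\epsilon$.
Let $|i\rangle$ be the eigenstates of $H-\mu N$, with eigenvalues $\mathcal E_i$.
Let $d\chi(\omega)$ put the weight $\mathcal Z^{-1}e^{-\beta\mathcal E_i}|\langle k|b^\dagger|i\rangle|^2$ at $\omega=\mathcal E_k-\mathcal E_i$.
Then $\int e^{-\beta\omega}d\chi=\langle b^\dagger b\rangle$ and $\int(1-e^{-\beta\omega})d\chi=1$, while
\[
\omega_0\equiv\int\omega(1-e^{-\beta\omega})\,d\chi=\langle[[b,H-\mu N],b^\dagger]\rangle>0 .
\]
Time reversal gives $\langle a^\dagger_{xs}a_{xs'}\rangle=\delta_{ss'}n/2$, so $\omega_0=\epsilon-\mu+\Sigma$.
With $f(\omega)=(e^{\beta\omega}-1)^{-1}$, we have
\[
e^{-\beta\omega}\ge(1-e^{-\beta\omega})\big[f(\omega_0)+f'(\omega_0)(\omega-\omega_0)\big].
\]
For $\omega>0$ this is the convexity of $f$, and for $\omega\le0$ the right side is not positive.
Integration gives $\langle b^\dagger b\rangle\ge f(\omega_0)$, which we sum over all modes.
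\end{proof}

In the thermodynamic limit this implies $n\ge4(\mu-E_0)/(2\lambda+g)$ at every temperature.
By contrast, Eq.~\eqref{eq:decay} forces $n\to0$ as $T\to0$.
The threshold $E_0$ in Eq.~\eqref{eq:region} is therefore sharp for finite couplings.

For $g\le\lambda$ the classical energy is minimized by a plane wave.
Its density is $n_{\rm MF}=4(\mu-E_0)/(\lambda+g)$ for $\mu>E_0$, and zero otherwise.
For $\mu\le E_0$ the true density is positive.
For $\mu>E_0$, the assumption $n\le n_{\rm MF}$ and Proposition~\ref{prop:HF} give $n\ge n_{\rm id}(E_0-\lambda n_{\rm MF}/4)$.
Hence mean-field theory underestimates the density whenever
\begin{equation}
n_{\rm id}(E_0-\lambda n_{\rm MF}/4)>n_{\rm MF}.
\end{equation}
In two dimensions $n_{\rm id}$ diverges at $E_0$, so this holds on an interval of chemical potentials above $E_0$, at any coupling.

\section{Summary and outlook}

We have shown that SOC cannot raise the pressure of two-component bosons with equal intra-species couplings, whatever the inter-species coupling, and we have enclosed that pressure between two sign-problem-free quantities.
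The corresponding statement fails for the density.
Below the spin-orbit coupled band we have obtained a convergent equation of state in infinite volume and exponential decay of the one-body correlations, uniformly in the couplings.

Theorem~\ref{th:dia} and Proposition~\ref{prop:HF} hold at all densities.
Theorem~\ref{th:vir} concerns a dilute gas, and its constants are crude.
It identifies the correct threshold as $T\to0$, but it does not certify the individual data points of Ref.~\cite{AD}, where $\beta E_0<5$.
It also says nothing about pseudo-condensation for $\mu>E_0$.
Extending the expansion to the degenerate regime, and deciding whether the pressure is monotonic in $\kappa$ for isotropic SOC, remain open.

\end{document}
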